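\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Isospectral quasi-periodic potentials]{Isospectral analytic potentials for discrete quasi-periodic Schr\"odinger operators}
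\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum and the integrated density of states of a discrete Schr\"odinger operator do
not determine an analytic quasi-periodic potential up to its natural symmetries. For every Diophantine
vector, with any number of frequencies, we construct two real analytic potentials that are not related
by translation, reflection or change of sign, but whose operators are unitarily equivalent at every
phase and have the same integrated density of states. Such pairs occur at small coupling in a dense set
of directions. The two operators are the endpoints of an orbit of the Toda hierarchy that leaves the
Schr\"odinger class and returns to it. We adjust the Hamiltonian so that the quartic part of the action
has a prescribed nondegenerate minimum, and continue this minimum to an exact critical point by a KAM
iteration.
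\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper concerns the inverse spectral problem for the operators
\begin{equation}\label{e:op}
  (H_{v,\theta}\psi)_{n}=\psi_{n+1}+\psi_{n-1}+v(\theta+n\alpha)\psi_{n},
  \qquad \psi\in\ell^{2}(\Z).
\end{equation}
Here $v$ is a real analytic function on $\T^{d}=\R^{d}/\Z^{d}$, and $1,\alpha_{1},\ldots,\alpha_{d}$
are rationally independent. The integrated density of states (IDS) is the function
\[
  N_{v}(E)=\int_{\T^{d}}\la\delta_{0},\mathbf{1}_{(-\infty,E]}(H_{v,\theta})\delta_{0}\ra\,\dd\theta .
\]
It determines the common spectrum of the operators \eqref{e:op}, the labels of all gaps and, through the
Thouless formula, the Lyapunov exponent at every energy; see Damanik--Fillman \cite{DF22}.

In the spirit of Kac \cite{Kac66}, one may ask whether it also determines $v$. A translation of $v$
relabels the phases, and the reflection $v(\theta)\mapsto v(-\theta)$ reverses the lattice. Neither
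changes $N_{v}$, so the question is whether $v$ is determined up to these symmetries. This is true for
constant potentials, because the first two moments of $\dd N_{v}$ are $\int v$ and $2+\int v^{2}$.

For differential operators and for Jacobi matrices, the corresponding question has a negative answer,
since there are continuous isospectral deformations. Building on Damanik--Goldstein \cite{DG14},
Damanik--Goldstein--Lukic \cite{DGL17} showed that a small analytic quasi-periodic potential on the line
with Diophantine frequency lies on a torus of isospectral analytic potentials with the same frequency.
Isospectral tori of Jacobi matrices were described by van Moerbeke \cite{vM76} in the periodic case and
by Sodin--Yuditskii \cite{SY97} for homogeneous spectra.

These deformations do not answer the question for \eqref{e:op}, because they change the off-diagonal
coefficients. Indeed, VandenBoom \cite{Va18} used the Toda flow to prove that a typical finite-gap
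isospectral torus contains no discrete Schr\"odinger operator at all. For potentials of a fixed period
$p$, isospectrality is a system of $p$ polynomial equations with at most $p!$ solutions; see Friedland
\cite{Fr77} and Kappeler \cite{Ka89}, and \cite{CFK26,Sab26} for recent work on periodic operators. In
the quasi-periodic case there are infinitely many equations, coupled through small divisors.

More flexibility is known outside the real analytic class. The inverse constructions of Craig
\cite{Cr83} and P\"oschel \cite{Po83} prescribe the eigenvalues of operators with large limit-periodic
or discontinuous potentials. Complex quasi-periodic potentials may have the same spectrum as the zero
potential; see Sarnak \cite{Sa82} and Wang--You--Zhou \cite{WYZ24}.

\subsection{Main result and proof strategy}

We are not aware of any earlier pair of real analytic functions on a torus that have the same IDS without
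being related by a symmetry. We show that such pairs exist for every $d\geqslant1$ and every
$\alpha\in\R^{d}$ satisfying
\begin{equation}\label{e:dc}
  |e^{2\pi i m\cdot\alpha}-1|\geqslant\gamma|m|^{-\tau},\qquad m\in\Z^{d}\setminus\{0\},
\end{equation}
with some $\gamma,\tau>0$. Such a vector $\alpha$ is fixed from now on. For $h>0$, let $\cB_{h}$ be the
space of real functions on $\T^{d}$ with
\[
  |u|_{h}=\sum_{m\in\Z^{d}}|\widehat{u}(m)|e^{2\pi h|m|}<\infty .
\]
Every real analytic function belongs to some $\cB_{h}$.

\begin{theorem}\label{t:main}
Let $h>0$, $V\in\cB_{h}$ and $\delta>0$. For every sufficiently small $\eps>0$ there exist
$v,w\in\cB_{h}$ with
\[
  |v-\eps V|_{h}<\delta\eps,\qquad |w-\eps V|_{h}<\delta\eps,
\]
that have the following properties.
\begin{enumerate}
\item The operators $H_{v,\theta}$ and $H_{w,\theta}$ are unitarily equivalent for every
$\theta\in\T^{d}$, and $N_{v}=N_{w}$.
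\item The function $w$ is not of the form $\theta\mapsto c\pm v(\pm\theta+\varphi)$ for any $c\in\R$,
$\varphi\in\T^{d}$ and any choice of the two signs.
\end{enumerate}
\end{theorem}

Thus the answer to the inverse problem is negative, already for one frequency. It remains negative if one
knows the unitary equivalence class of each operator $H_{v,\theta}$, and if $v$ is known to lie in a given
nonempty open cone of $\cB_{h}$. For $d=1$, our examples have purely absolutely continuous spectrum by
Avila--Jitomirskaya \cite{AJ10}. The theorem concerns small potentials, and the threshold for $\eps$
depends on $V$ and $\delta$. We make no claim about the regime of positive Lyapunov exponent or about an
individual potential such as the cosine.

The construction uses the Toda hierarchy \cite{Fl74,Te00}. Every polynomial $F$ generates an isospectral
flow on quasi-periodic Jacobi matrices. We look for an orbit that starts at $H_{v}$ and has constant
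off-diagonal coefficients again at a small time $t>0$. This boundary value problem is variational. Its
solutions are the critical points of an action whose leading term in $t$ is $t\int F\,\dd N_{v}$. The
main difficulty is to find a critical point far from every function with a reflection symmetry, since
otherwise the two endpoints could be mirror images of each other.

To this end, we regard the coefficients of $F$ as free parameters, as in Moser's method of modifying terms
\cite{Mo67}. The quadratic part of $\int F\,\dd N_{v}$ is a Fourier multiplier $\chi$, which can be
prescribed. We take $\chi\geqslant0$, with double zeros on a finite set of modes. On these modes the
quartic part is an explicit sum of squares with adjustable weights. After adding a chain of small high
modes to a given trigonometric polynomial, we choose the weights so that they fix all amplitudes and all
relative phases. This gives a local minimum that is nondegenerate modulo translations.

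We then continue the minimum to an exact critical point. The iteration is related to the Lagrangian KAM
method of Salamon--Zehnder \cite{SZ89} and Levi--Moser \cite{LM01}, and to its extension to long-range
interactions by de la Llave \cite{Ll08}. As in those works, the derivatives of an approximate solution
are used to factor the linearized equation. In our case these derivatives have zeros, so we cannot divide
by them. Instead, we separate tangential and normal components on each resonant cluster of Fourier modes
and prove a coercive estimate in analytic norms.

Section~2 sets up the variational problem and states a quantitative form of the main result.
Section~3 computes the quartic part of the action and selects the parameters. Section~4 contains the KAM
iteration. In Section~5 we construct the orbit and show that its endpoints are not related by a symmetry.

\section{Preliminaries and the Toda construction}

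\subsection{Analytic functions and local functionals}

Write $e_{m}(\theta)=e^{2\pi i m\cdot\theta}$, $\la u\ra=\int_{\T^{d}}u$ and
$\la u,u'\ra=\la uu'\ra$. The unit vectors of $\Z^{d}$ are $\be_{1},\ldots,\be_{d}$. Put
\[
  (Tu)(\theta)=u(\theta+\alpha),\qquad \Delta_{n}=T^{n}-I,\qquad \Delta=\Delta_{1}.
\]
Besides $|\cdot|_{r}$, we use the Hilbert norms
\[
  \|u\|_{r}^{2}=\sum_{m}|\widehat{u}(m)|^{2}e^{4\pi r|m|},\qquad \|u\|=\|u\|_{0}.
\]
Then $|uu'|_{r}\leqslant|u|_{r}|u'|_{r}$ and $\|uu'\|_{r}\leqslant|u|_{r}\|u'\|_{r}$. For
$0<\sigma\leqslant\min\{1,r\}$,
\begin{equation}\label{e:cauchy}
  |u|_{r-\sigma}\leqslant C\sigma^{-d}\|u\|_{r},\qquad
  |\partial_{i}u|_{r-\sigma}\leqslant\sigma^{-1}|u|_{r}.
\end{equation}
If $\la u\ra=0$, then by \eqref{e:dc} the equation $\Delta_{\pm1}\phi=u$ has a unique solution of zero
mean, and
\begin{equation}\label{e:cohom}
  |\phi|_{r-\sigma}\leqslant C\sigma^{-\tau}|u|_{r}.
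\end{equation}

A \emph{local functional} is a series
\[
  \Phi(u)=\sum_{\iota}c_{\iota}\Bigl\la\prod_{a=1}^{k_{\iota}}T^{n_{\iota,a}}u\Bigr\ra,
  \qquad c_{\iota}\in\R,\quad n_{\iota,a}\in\Z,
\]
such that, for some $R\geqslant1$,
\[
  [\Phi]_{R}=\sum_{\iota}|c_{\iota}|(1+k_{\iota})^{3}
  \bigl(1+\max_{a}|n_{\iota,a}|\bigr)^{2}R^{k_{\iota}}<\infty .
\]
Gradients and Hessians are taken with respect to $\la\cdot,\cdot\ra$. For $|u|_{r}\leqslant R$, the
Hessian has the form $\nabla^{2}\Phi(u)=\sum_{n}\ell_{n}T^{n}$ with $\ell_{n}\in\cB_{r}$. Its symmetry
means that $T^{n}\ell_{-n}=\ell_{n}$ as functions. Set
$\tn{\sum\ell_{n}T^{n}}_{r}=\sum(1+n^{2})|\ell_{n}|_{r}$. Termwise differentiation gives, for
$|u|_{r},|u'|_{r}\leqslant R$,
\begin{equation}\label{e:local}
\begin{gathered}
  |\nabla\Phi(u)|_{r}+\tn{\nabla^{2}\Phi(u)}_{r}\leqslant C[\Phi]_{R},\\
  \tn{\nabla^{2}\Phi(u)-\nabla^{2}\Phi(u')}_{r}\leqslant C[\Phi]_{R}|u-u'|_{r}.
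\end{gathered}
\end{equation}

\begin{lemma}\label{l:noether}
Let $[\Phi]_{R}<\infty$, $r>0$, $|u|_{r}\leqslant R$ and $L=\nabla^{2}\Phi(u)=\sum\ell_{n}T^{n}$. For
$1\leqslant i,j\leqslant d$,
\[
  \la\nabla\Phi(u),\partial_{i}u\ra=0,\qquad
  L\,\partial_{i}u=\partial_{i}\nabla\Phi(u),\qquad
  \sum_{n}n\,\la\ell_{n}T^{n}\partial_{i}u,\partial_{j}u\ra=0 .
\]
\end{lemma}

\begin{proof}
The first two identities follow by differentiating the invariance of $\Phi$, and the equivariance of
$\nabla\Phi$, under translations of $\T^{d}$. For the third it suffices to treat one monomial
$\la\prod_{a}u_{a}\ra$, where $u_{a}=T^{n_{a}}u$. Let $U_{a}=\prod_{b\ne a}u_{b}$. Differentiating the
factors with indices $a$ and $b$ contributes to $\ell_{n_{a}-n_{b}}$. Hence the sum equals
\[
  \sum_{a\ne b}(n_{a}-n_{b})\Bigl\la\partial_{i}u_{a}\,\partial_{j}u_{b}\prod_{c\ne a,b}u_{c}\Bigr\ra
  =\sum_{a}n_{a}\bigl\la\partial_{i}u_{a}\,\partial_{j}U_{a}-\partial_{j}u_{a}\,\partial_{i}U_{a}\bigr\ra .
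\]
Each term on the right vanishes by integration by parts.
\end{proof}

\subsection{Toda flows and the action}

The operators $A=\sum_{n}A_{n}T^{n}$ with $A_{n}\in\cB_{r}$ and $\sum e^{|n|}|A_{n}|_{r}<\infty$ form a
Banach $*$-algebra. For each $\theta$, it is represented on $\ell^{2}(\Z)$ by
\[
  (A_{\theta}\psi)_{j}=\sum_{n}A_{n}(\theta+j\alpha)\psi_{j+n}.
\]
The functional $\tr A=\la A_{0}\ra$ is a trace. The element $H_{v}=T+T^{-1}+v$ is represented by
\eqref{e:op}, and $\tr F(H_{v})=\int F\,\dd N_{v}$ for every polynomial $F$.

For functions $q,b$, set
\[
  a=e^{\Delta q/2},\qquad J=aT+(aT)^{*}+b .
\]
Let $F$ be a real polynomial and $f=F'$. The Toda flow with Hamiltonian $\tr F(J)$ and initial value
$H_{v}$ is given by
\begin{equation}\label{e:toda}
  \dot q=f(J)_{0},\qquad \dot b=(I-T^{-1})\bigl(a\,f(J)_{1}\bigr),\qquad q(0)=0,\quad b(0)=v .
\end{equation}
We define its action by
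\[
  \mathcal{S}_{t}(v)=\int_{0}^{t}\bigl(\tr F(J(s))+\la q(s),\dot b(s)\ra\bigr)\,\dd s .
\]

\begin{proposition}\label{p:toda}
Let $R\geqslant1$, and let $F$ range over a bounded set of real polynomials of bounded degree. There are
$t_{0},C>0$ such that, for $r>0$ and $|v|_{r}<R$, the solution of \eqref{e:toda} exists in $\cB_{r}$ on
$[0,t_{0}]$. For $0<t\leqslant t_{0}$ it has the following properties.
\begin{enumerate}
\item $J(t)=UH_{v}U^{*}$ for a unitary element $U$ of the algebra above.
\item $|b(t)-v-t\dot b(0)|_{r}\leqslant Ct^{2}$, and
\[
  \mathcal{S}_{t}(v)=t\,\tr F(H_{v})+t^{2}\Psi_{t}(v),
\]
where $\Psi_{t}$ is a local functional with $[\Psi_{t}]_{R}\leqslant C$.
\item If $\nabla\mathcal{S}_{t}(v)=0$, then $J(t)=H_{w}$ with $w=b(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\dot a=\frac12a\,\Delta(f(J)_{0})$, the functions $\dot a$ and $\dot b$ are polynomials in
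finitely many of the translates $T^{j}a$, $T^{j}b$. Let $\mathcal{D}$ be the corresponding derivation on
polynomials in these variables. By the range of a polynomial we mean the largest $|j|$ that occurs in it.
The derivation raises the degree and the range by bounded amounts. It multiplies the sum of the absolute
values of the coefficients by at most a constant times the degree. Hence, for a fixed polynomial $p$, the
polynomial $\mathcal{D}^{k}p/k!$ has degree and range $O(k+1)$, and its coefficient sum is at most
$C^{k+1}$.

It follows that the Lie series $\sum_{k}s^{k}\mathcal{D}^{k}p/k!$, evaluated at $a=1$ and $b=v$, converge
in $\cB_{r}$ for $|s|\leqslant t_{0}$ and give the solution. Multiplying and integrating them termwise
proves (2), after decreasing $t_{0}$. The same bounds show that the derivative of $v\mapsto b(t)$ is
$I+O(t)$ on $\cB_{r}$. We may therefore assume that it is invertible.

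Assertion (1) is the usual Lax representation \cite{Fl74,Te00}. Let $f(J)_{\pm}$ be the parts of $f(J)$
containing the positive and the negative powers of $T$, and put $B=\frac12(f(J)_{+}-f(J)_{-})$. Then
$B^{*}=-B$. Since $f(J)$ commutes with $J$,
\[
  [B,J]=\bigl[f(J)_{+}+\tfrac12f(J)_{0},\,J\bigr].
\]
The right side contains no power of $T$ below $-1$, and the left side is self-adjoint. Comparing the
coefficients of $T^{-1}$ and $T^{0}$ with \eqref{e:toda} gives $\dot J=[B,J]$. The solution of
$\dot U=BU$, $U(0)=I$, is the required unitary.

For (3), consider a variation $\delta v$ of the initial value. As $\delta a=\frac12a\,\Delta\delta q$,
\[
  \delta\tr F(J)=\la f(J)_{0},\delta b\ra+2\la f(J)_{1},\delta a\ra
  =\la\dot q,\delta b\ra-\la\dot b,\delta q\ra .
\]
Thus the variation of the integrand in $\mathcal{S}_{t}$ is $\frac{\dd}{\dd s}\la q,\delta b\ra$, and
$\delta\mathcal{S}_{t}=\la q(t),\delta b(t)\ra$. We can choose $\delta v$ so that $\delta b(t)=q(t)$. At a
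critical point this gives $q(t)=0$, and hence $a(t)=1$.
\end{proof}

We shall prove the following quantitative form of Theorem~\ref{t:main}.

\begin{theorem}\label{t:toda}
Let $h>0$. There is a set of trigonometric polynomials, dense in $\{u\in\cB_{h}:\la u\ra=0\}$, such that
for each $P$ in this set there are $C,\eps_{0}>0$ with the following property. If $0<\eps<\eps_{0}$ and
$0<t\leqslant\eps^{6}$, then some flow \eqref{e:toda} carries $H_{v}$ to $H_{w}$ in time $t$, where
$v,w\in\cB_{h}$ satisfy
\[
  |v-\eps P|_{h}\leqslant C\eps^{3},\qquad
  C^{-1}t\eps^{2}\leqslant|w-v|_{h}\leqslant Ct\eps^{2}.
\]
Moreover, $w$ is not of the form $c\pm v(\pm\theta+\varphi)$.
\end{theorem}

\section{Parameter selection}

\subsection{The quadratic and quartic terms}

Let $\chi$ be a real even trigonometric polynomial on $\R/\Z$. We use the same letter for the multiplier
$e_{m}\mapsto\chi(m\cdot\alpha)e_{m}$, which is a Laurent polynomial in $T$. There is a unique finite
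expansion in Dirichlet kernels,
\[
  \chi(x)=\sum_{n>0\text{ odd}}g_{n}\frac{\sin\pi nx}{\sin\pi x}.
\]
Let $F_{\chi}$ be the even polynomial with $F_{\chi}(0)=0$ whose derivative $f$ satisfies
\[
  f(2\cos k)=2\sum_{n}g_{n}\cos nk .
\]
Square brackets will denote divided differences. We have
\begin{equation}\label{e:symbol}
  \frac{1}{2\pi}\int_{0}^{2\pi}f[\,2\cos k,\,2\cos(k+2\pi x)\,]\,\dd k=\chi(x).
\end{equation}
Indeed, after the shift $k\mapsto k-\pi x$, the integrand is
$\sum g_{n}\frac{\sin nk}{\sin k}\frac{\sin\pi nx}{\sin\pi x}$, and $\sin nk/\sin k$ has mean one for
odd $n$.

For calculations we write $T=e^{ik}$. A Laurent polynomial in $T$ is then a function $A(k)$, and
\begin{equation}\label{e:comm}
  A(k)e_{m}=e_{m}A(k+2\pi m\cdot\alpha),\qquad
  \tr\sum_{m}e_{m}A^{(m)}(k)=\frac{1}{2\pi}\int_{0}^{2\pi}A^{(0)}(k)\,\dd k .
\end{equation}
Put $z_{m}=2\cos(k+2\pi m\cdot\alpha)$, so that $H_{v}=z_{0}+v$. The part of $f(H_{v})$ of degree $j$ in
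$v=\sum x_{m}e_{m}$ is
\begin{equation}\label{e:dd}
  \sum_{m_{1},\ldots,m_{j}}x_{m_{1}}x_{m_{2}-m_{1}}\cdots x_{m_{j}-m_{j-1}}\,
  e_{m_{j}}\,f[z_{0},z_{m_{1}},\ldots,z_{m_{j}}],
\end{equation}
as one checks on monomials $f$. The automorphism $T\mapsto-T$ maps $H_{v}$ to $-H_{-v}$. Consequently,
for $F=F_{\chi}$,
\begin{equation}\label{e:parity}
  \tr F(H_{v})\ \text{ and }\ f(H_{v})_{1}\ \text{ are even in } v .
\end{equation}

For a finite set $S=-S\subset\Z^{d}\setminus\{0\}$, let $\cV_{S}$ be the space of real functions with
Fourier support in $S$. Set $s_{m}=2\sin(\pi m\cdot\alpha)$. To $P=\sum_{n\in S}x_{n}e_{n}\in\cV_{S}$ we
attach the numbers
\begin{equation}\label{e:y}
  y_{n}=\frac{x_{n}}{is_{n}}\quad(n\in S),\qquad
  c_{m}=\sum_{\substack{n,n'\in S\\ n+n'=m}}y_{n}y_{n'}\quad(m\in\Z^{d}).
\end{equation}
Note that $y_{-n}=\overline{y_{n}}$.

\begin{lemma}\label{l:quartic}
The quadratic part of $v\mapsto\tr F_{\chi}(H_{v})$ is $\frac12\la\chi v,v\ra$. Let $Q_{\chi}$ be its
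quartic part. If $\chi$ and $\chi'$ vanish at $n\cdot\alpha$ for every $n\in S$, then
\begin{equation}\label{e:quartic}
  Q_{\chi}(P)=\frac12\sum_{m\in\Z^{d}}\chi(m\cdot\alpha)|c_{m}|^{2}
  +\frac{1}{16\pi^{2}}\sum_{n\in S}s_{n}^{2}\,\chi''(n\cdot\alpha)|y_{n}|^{4},
  \qquad P\in\cV_{S}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from $\frac{\dd}{\dd s}\tr F_{\chi}(H_{sv})=\tr(vf(H_{sv}))$, together with
\eqref{e:dd} and \eqref{e:symbol}.

For the second, enlarge the algebra in \eqref{e:comm} by allowing $2\pi$-periodic functions $A^{(m)}$
that are holomorphic in $\operatorname{Im}k>0$. The sums over $m$ remain finite. Integration over a period
of the line $\operatorname{Im}k=1$ extends the trace to this algebra. For $m\ne0$, the function
\[
  D_{m}=z_{0}-z_{m}=2s_{m}\sin(k+\pi m\cdot\alpha)
\]
has no zero in the upper half-plane. We can therefore solve $H_{P}\phi=\phi\lambda$ in formal power series
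in $P$, with $\lambda=\lambda(k)$, $\phi=\sum e_{m}\phi_{m}(k)$ and $\phi_{0}=1$. The equations are
\[
  \lambda=z_{0}+\sum_{j}x_{-j}\phi_{j},\qquad
  D_{m}\phi_{m}=\sum_{j}x_{m-j}\phi_{j}-(\lambda-z_{0})\phi_{m}\quad(m\ne0).
\]
Since $x_{0}=0$, the linear term of $\lambda$ vanishes. Its terms of degree two and four are
\[
  \lambda_{2}=\sum_{n\in S}\frac{|x_{n}|^{2}}{D_{n}},\qquad
  \lambda_{4}=\sum_{m\ne0}\frac{C_{m}\widetilde{C}_{m}}{D_{m}}
  -\lambda_{2}\sum_{n\in S}\frac{|x_{n}|^{2}}{D_{n}^{2}},
\]
where
\[
  C_{m}=\sum_{n\in S}\frac{x_{n}x_{m-n}}{D_{n}},\qquad
  \widetilde{C}_{m}=\sum_{n\in S}\frac{\overline{x_{n}x_{m-n}}}{D_{n}}.
\]
As $\phi$ is formally invertible, $\tr F_{\chi}(H_{P})=\tr F_{\chi}(\lambda)$. The quartic part of
$F_{\chi}(\lambda)$ is $f(z_{0})\lambda_{4}+\frac12f'(z_{0})\lambda_{2}^{2}$. Integration by parts gives
\[
  Q_{\chi}(P)=\frac{1}{2\pi}\int_{i}^{2\pi+i}f(2\cos k)\mathcal{R}(k)\,\dd k,\qquad
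  \mathcal{R}=\lambda_{4}+\frac{\dd}{\dd k}\Bigl(\frac{\lambda_{2}^{2}}{4\sin k}\Bigr).
\]

The function $\mathcal{R}$ is meromorphic, has only real poles, and tends to zero as
$\operatorname{Im}k\to\infty$. From $D_{m}(-k)=D_{-m}(k)$ and $D_{m}(k+\pi)=-D_{m}(k)$ we get
$\mathcal{R}(-k)=\mathcal{R}(k)$ and $\mathcal{R}(k+\pi)=-\mathcal{R}(k)$. Put
\[
  g(k)=2\sum_{n}g_{n}\sin nk=2\sin k\;\chi(k/\pi).
\]
The function $f(2\cos k)+ig(k)=2\sum g_{n}e^{ink}$ is bounded in the upper half-plane. Moving the contour
upward, we may thus replace $f(2\cos k)$ by $-ig(k)$ in the integral. Since $g\mathcal{R}$ is odd and
$\pi$-periodic, the residue theorem between the lines $\operatorname{Im}k=\pm1$ yields
\begin{equation}\label{e:res}
  Q_{\chi}(P)=-\sum_{k\in\R/\pi\Z}\Res_{k}(g\mathcal{R}).
\end{equation}
The possible poles are $k_{m}=-\pi m\cdot\alpha$, and they are distinct modulo $\pi$. There are three
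cases.

If $m\notin S\cup\{0\}$, only the factor $1/D_{m}$ is singular at $k_{m}$. We have
$D_{n}(k_{m})=-s_{n}s_{m-n}$, so that $C_{m}(k_{m})=c_{m}$ and
$\widetilde{C}_{m}(k_{m})=\overline{c_{m}}$. Also $D_{m}'(k_{m})=2s_{m}$ and
$g(k_{m})=-s_{m}\chi(m\cdot\alpha)$. The residue is $-\frac12\chi(m\cdot\alpha)|c_{m}|^{2}$.

If $m=0$, then $\lambda_{2}(0)=\sum|y_{n}|^{2}=c_{0}$ and $\mathcal{R}(k)=-c_{0}^{2}/(4k^{2})+O(1)$. The
residue is $-\frac12\chi(0)c_{0}^{2}$.

Finally, let $m=n\in S$. The function $C_{n}\widetilde{C}_{n}$ is regular at $k_{n}$ because $x_{0}=0$, so
the first sum in $\lambda_{4}$ has at most a double pole there. The second part of $\lambda_{4}$ has
leading term $-|x_{n}|^{4}/D_{n}^{3}$. Since $4\sin k_{n}=-2s_{n}$, the derivative term in $\mathcal{R}$
has leading term $2|x_{n}|^{4}/D_{n}^{3}$. Hence, as $k\to k_{n}$,
\[
  \mathcal{R}=\frac{|x_{n}|^{4}}{8s_{n}^{3}(k-k_{n})^{3}}+O\bigl(|k-k_{n}|^{-2}\bigr),\qquad
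  g=-\frac{s_{n}\chi''(n\cdot\alpha)}{2\pi^{2}}(k-k_{n})^{2}+O\bigl(|k-k_{n}|^{3}\bigr).
\]
The residue is $-\chi''(n\cdot\alpha)|x_{n}|^{4}/(16\pi^{2}s_{n}^{2})$. Inserting the three values in
\eqref{e:res} proves \eqref{e:quartic}.
\end{proof}

\subsection{Fixing the relative phases}

The second sum in \eqref{e:quartic} controls the moduli $|y_{n}|$. We use the first sum to control their
arguments. A variation of the arguments is a real family $(\phi_{n})_{n\in S}$ with
$\phi_{-n}=-\phi_{n}$. We call it a \emph{translation} if $\phi_{n}=n\cdot\varphi$ for some
$\varphi\in\R^{d}$. Translations leave every $|c_{m}|$ unchanged.

We order $\Z^{d}$ componentwise. For an integer $K\geqslant3$, put
\[
  \bK=(K,\ldots,K),\qquad \mathcal{A}=\{j\in\Z^{d}\setminus\{0\}:-\bK\leqslant j\leqslant\bK\}.
\]

\begin{lemma}\label{l:phase}
Let $P_{0}\in\cV_{\mathcal{A}}$ have nonzero coefficients at all points of $\mathcal{A}$. There is a finite
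symmetric set $S$, with $\mathcal{A}\subset S\subset\Z^{d}\setminus\{0\}$ and with a greatest element, such
that the following holds. Arbitrarily close to $P_{0}$ there is $P\in\cV_{S}$, with nonzero coefficients
at all points of $S$, and there are weights $\varpi_{m}=\varpi_{-m}>0$, for which
\[
  W=\sum_{m\in(S+S)\setminus S}\varpi_{m}|c_{m}|^{2},
\]
regarded as a function of the arguments of the $y_{n}$ with their moduli fixed, has a critical point at
$P$. Its Hessian there is nonnegative, and the kernel consists of the translations.
\end{lemma}

\begin{proof}
\emph{The set $S$.} List all triples $(j_{1},j_{2},n)$ of points of $\Z^{d}$ such that
\[
  j_{1}\ne j_{2},\qquad n\geqslant0,\quad n\ne0,\qquad j_{1},\,j_{2},\,j_{1}+n,\,j_{2}+n\in\mathcal{A}.
\]
To each triple we attach a base point $l$ and the points
\[
  m=l+\bK,\qquad m'=m+n,\qquad l'=m'+\bK,\qquad i_{1}=m-j_{1},\qquad i_{2}=m-j_{2}.
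\]
The first base point is $3\bK$. Each later one is obtained by adding $2\bK$ to the point $l'$ of the
preceding triple. The points $l,i_{1},i_{2},l'$ are distinct and lie between $l$ and $l'$; we call them a
block. Let $\mathcal{I}$ be the union of the blocks, and let
$S=\mathcal{A}\cup\mathcal{I}\cup(-\mathcal{I})$. The last point $l'$ is the greatest element of $S$.

Call $i\in\mathcal{I}$ a neighbor of $x\in\Z^{d}$ if $x-\bK\leqslant i\leqslant x+\bK$. By construction:
\begin{itemize}
\item the neighbors of $m$ are $l,i_{1},i_{2}$;
\item the neighbors of $m'$ are $i_{1},i_{2},l'$;
\item for every block except the first, the neighbors of $l-\bK$ are $l$ and the preceding $l'$;
\item the only neighbor of $2\bK$ is $3\bK$.
\end{itemize}
Let $\mathcal{M}$ consist of the points $m$, $m'$ and $l-\bK$ in the first three items. No point of
$\mathcal{M}\cup\{2\bK\}$ is its own neighbor, and so this set lies in $(S+S)\setminus S$.

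\emph{The coefficients.} For $j\in\mathcal{A}$, let $y_{j}$ be given by $P_{0}$. For $i\in\mathcal{I}$,
we take $y_{i}=\sigma\zeta_{i}$ with a small $\sigma>0$ and with $\zeta_{i}$ chosen below. Then
\begin{equation}\label{e:cexp}
  c_{2\bK}=y_{\bK}^{2}+2\sigma\,\overline{y_{\bK}}\,\zeta_{3\bK}+O(\sigma^{2}),\qquad
  c_{x}=2\sigma\Gamma_{x}+O(\sigma^{2})\quad(x\in\mathcal{M}),
\end{equation}
where $\Gamma_{x}=\sum_{i}y_{x-i}\zeta_{i}$ and $i$ runs over the neighbors of $x$.

We treat the blocks in order. Choose nonzero $\zeta_{i_{1}},\zeta_{i_{2}}$ so that neither of the ratios
\[
  \frac{y_{j_{1}}\zeta_{i_{1}}}{y_{j_{2}}\zeta_{i_{2}}},\qquad
  \frac{y_{j_{1}+n}\zeta_{i_{1}}}{y_{j_{2}+n}\zeta_{i_{2}}}
\]
is real. Determine $\zeta_{l}$ and $\zeta_{l'}$ from $\Gamma_{m}=\Gamma_{m'}=0$. They are nonzero, and the
three terms in each of these two sums are the sides of a nondegenerate triangle. Now multiply the four
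numbers of the block by a common nonzero complex factor. For the first block, choose it so that
$\overline{y_{\bK}}^{\,3}\zeta_{3\bK}<0$. For the other blocks, choose it so that $\Gamma_{l-\bK}=0$.

Take $\varpi_{\pm2\bK}=\sigma^{-1}$ and $\varpi_{\pm x}=\sigma^{-2}$ for $x\in\mathcal{M}$, and let all
other weights equal $\sigma$. By \eqref{e:cexp}, as functions of the arguments,
\begin{equation}\label{e:W0}
  W=\mathrm{const}+8W_{0}+O(\sigma)\quad\text{in }C^{2},\qquad
  W_{0}=\operatorname{Re}\bigl(\overline{y_{\bK}}^{\,3}\zeta_{3\bK}\bigr)
  +\sum_{x\in\mathcal{M}}|\Gamma_{x}|^{2}.
\end{equation}

\emph{The Hessian.} Every term of $W_{0}$ attains its minimum at the chosen arguments. If $\phi$ lies in
the kernel of the Hessian of $W_{0}$, then $\phi_{3\bK}=3\phi_{\bK}$, and each $\Gamma_{x}$ has zero
derivative in the direction $\phi$:
\[
  \sum_{i}(\phi_{x-i}+\phi_{i})\,y_{x-i}\zeta_{i}=0,\qquad x\in\mathcal{M}.
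\]
The only real linear relations among the terms of $\Gamma_{x}$ have equal coefficients. Therefore
\begin{equation}\label{e:equal}
  \phi_{x-i}+\phi_{i}\ \text{ does not depend on the neighbor $i$ of $x$.}
\end{equation}
Applying this at $m$ and $m'$ gives
$\phi_{j_{1}+n}-\phi_{j_{1}}=\phi_{j_{2}+n}-\phi_{j_{2}}$ for every triple in the list.

The choice $n=\be_{s}$ shows that $\phi_{j+\be_{s}}-\phi_{j}$ has a constant value $\varphi_{s}$ whenever
$j,j+\be_{s}\in\mathcal{A}$. The triple $(-\be_{s},\be_{s},2\be_{s})$ gives
$2\phi_{\be_{s}}=\phi_{3\be_{s}}-\phi_{\be_{s}}=2\varphi_{s}$. Subtract from $\phi$ the translation
defined by $\varphi=(\varphi_{1},\ldots,\varphi_{d})$. Then $\phi$ vanishes at the points $\pm\be_{s}$ and
is constant along lattice edges in $\mathcal{A}$. Every point of $\mathcal{A}$ is joined to one of the
points $\pm\be_{s}$ by such edges, so $\phi=0$ on $\mathcal{A}$. Hence $\phi_{3\bK}=0$, and
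\eqref{e:equal} propagates this value through all blocks. The kernel thus consists of the translations.

Both $W$ and $W_{0}$ are invariant under translations. On the slice where the arguments of
$y_{\be_{1}},\ldots,y_{\be_{d}}$ are fixed, $W_{0}$ has a nondegenerate minimum. By \eqref{e:W0} and the
implicit function theorem, $W$ has a nondegenerate local minimum on this slice at distance $O(\sigma)$.
The corresponding polynomial $P$ has the required properties and tends to $P_{0}$ as $\sigma\to0$.
\end{proof}

\subsection{Admissible polynomials}

Let $S\subset\Z^{d}\setminus\{0\}$ be a finite symmetric set that contains
$\be_{1},\ldots,\be_{d},2\be_{1}$ and has a greatest element $n_{*}$. Let $P=\sum x_{n}e_{n}\in\cV_{S}$,
with $x_{n}\ne0$ for all $n\in S$. We call $P$ \emph{admissible} if there are real even trigonometric
polynomials $\chi,\chi_{1}$ such that the following conditions hold.
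\begin{enumerate}
\item[(A1)] $\chi\geqslant0$, its zeros in $\R/\Z$ are exactly the points $n\cdot\alpha$ with $n\in S$,
and $\chi''>0$ at these points.
\item[(A2)] The restriction to $\cV_{S}$ of
\[
  \Phi_{0}(u)=Q_{\chi}(u)+\tfrac12\la\chi_{1}u,u\ra
\]
has a critical point at $P$. Its Hessian is positive definite on the orthogonal complement of
$\partial_{1}P,\ldots,\partial_{d}P$ in $\cV_{S}$.
\item[(A3)] The number $x_{\be_{1}}^{2}\overline{x_{2\be_{1}}}$ is neither real nor purely imaginary.
\end{enumerate}

\begin{proposition}\label{p:dense}
For every $h>0$, the admissible polynomials are dense in $\{u\in\cB_{h}:\la u\ra=0\}$.
\end{proposition}

\begin{proof}
As $K$ varies, the polynomials $P_{0}$ in Lemma~\ref{l:phase} that satisfy (A3) form a dense set. Apply
the lemma to one of them, taking $P$ close enough to retain (A3). Let $r_{n}>0$ be the moduli of the
numbers $y_{n}$ attached to $P$.

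Now regard $W$ as a function on $\cV_{S}$. Choose real numbers $a_{n}=a_{-n}$ so that the derivatives of
$\widetilde{W}=W-\sum_{n\in S}a_{n}|y_{n}|^{2}$ with respect to the moduli vanish at $P$. Then $P$ is a
critical point of $\widetilde{W}$ and of
\begin{equation}\label{e:landau}
  \widetilde{W}+B\sum_{n\in S}\bigl(|y_{n}|^{2}-r_{n}^{2}\bigr)^{2},\qquad B>0 .
\end{equation}
The Hessian of the sum in \eqref{e:landau} is nonnegative, and its kernel consists of the variations of
the arguments. On this kernel the Hessian of $\widetilde{W}$ is positive definite modulo translations.
Both Hessians annihilate the translations, that is, the span of $\partial_{1}P,\ldots,\partial_{d}P$.
Hence the function \eqref{e:landau} has the property required in (A2) when $B$ is large. Fix such a $B$.

It remains to realize \eqref{e:landau}, up to a constant, as $\Phi_{0}$. By \eqref{e:dc}, the numbers
$\cos(2\pi m\cdot\alpha)$ are distinct for distinct pairs $\pm m$. Set
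\[
  \chi(x)=p(\cos2\pi x)\prod_{n\in S}\bigl(\cos2\pi x-\cos(2\pi n\cdot\alpha)\bigr),
\]
where $p$ is a positive polynomial. Each factor of the product occurs twice, and
$\sin(2\pi n\cdot\alpha)\ne0$. Thus (A1) holds. We can prescribe arbitrary positive values of $p$ at
finitely many points, by taking a small positive constant plus the square of an interpolation polynomial.
We choose these values so that
\[
  \chi(m\cdot\alpha)=2\varpi_{m}\quad\bigl(m\in(S+S)\setminus S\bigr),\qquad
  s_{n}^{2}\chi''(n\cdot\alpha)=16\pi^{2}B\quad(n\in S).
\]
By Lemma~\ref{l:quartic}, $Q_{\chi}=W+B\sum|y_{n}|^{4}$ on $\cV_{S}$. Finally, choose $\chi_{1}$ by
interpolation so that $\frac12s_{n}^{2}\chi_{1}(n\cdot\alpha)=-a_{n}-2Br_{n}^{2}$ for $n\in S$.
\end{proof}

\section{Persistence of the critical point}

Fix $h>0$ and an admissible polynomial $P$, together with $S$, $\chi$ and $\Phi_{0}$. Put
$R=|P|_{h+1}+1$. In this section, constants may depend on these data, on $\alpha$ and on the number
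$C_{0}$ below. They do not depend on $\mu$ or on the widths $r$ and $\sigma$.

\begin{proposition}\label{p:kam}
For every $C_{0}>0$ there are $\mu_{0},C>0$ such that the following holds. If $0<\mu\leqslant\mu_{0}$ and
$\Psi$ is a local functional with $[\Psi]_{R}\leqslant C_{0}\mu$, then
\begin{equation}\label{e:Phi}
  \Phi(u)=\frac{1}{2\mu}\la\chi u,u\ra+\Phi_{0}(u)+\Psi(u)
\end{equation}
has a critical point $u\in\cB_{h}$ with $|u-P|_{h}\leqslant C\mu$.
\end{proposition}

We begin with a summation by parts, which is valid for any local functional. Write
\[
  L=\nabla^{2}\Phi(u)=\sum_{n}\ell_{n}T^{n},\qquad p_{i}=\partial_{i}u,\qquad \kappa_{i}=Lp_{i}.
\]
For $\beta=(\beta_{1},\ldots,\beta_{d})$, let $p\cdot\beta=\sum p_{i}\beta_{i}$. Then
\begin{equation}\label{e:K}
  L(p\cdot\beta)=\kappa\cdot\beta+\mathcal{K}\beta,\qquad
  \mathcal{K}\beta=\sum_{i,n}\ell_{n}(T^{n}p_{i})\Delta_{n}\beta_{i}.
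\end{equation}
Introduce the functions
\[
  M_{n}^{ij}=\ell_{n}(T^{n}p_{i})p_{j},\qquad
  A_{n}^{ij}=M_{n}^{ij}-M_{n}^{ji},\qquad
  \omega_{ij}=\sum_{n>0}\sum_{s=0}^{n-1}T^{-s}A_{n}^{ij},
\]
and the bilinear form
\[
  \mathfrak{Q}(\beta,\beta')=\sum_{i,j}\sum_{n>0}\Bigl(
  \sum_{s=0}^{n-1}\bigl\la(T^{-s}A_{n}^{ij})\Delta\beta_{i},\Delta_{-s}\beta_{j}'\bigr\ra
  -\bigl\la M_{n}^{ji}\Delta_{n}\beta_{i},\Delta_{n}\beta_{j}'\bigr\ra\Bigr).
\]
For pairs $X=(\beta,\eta)$ and $X'=(\beta',\eta')$, where $\eta,\eta'$ are scalar functions, put
\begin{equation}\label{e:B}
  \fB(X,X')=\mathfrak{Q}(\beta,\beta')+\la\mathcal{K}\beta,\eta'\ra
  +\la\eta,\mathcal{K}\beta'\ra+\la L\eta,\eta'\ra .
\end{equation}
This form depends on $\beta$ and $\beta'$ only through $\Delta\beta$ and $\Delta\beta'$.

\begin{lemma}\label{l:parts}
For $\xi=p\cdot\beta+\eta$ and $\xi'=p\cdot\beta'+\eta'$,
\begin{equation}\label{e:parts}
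  \la L\xi,\xi'\ra=\fB(X,X')+\la\kappa\cdot\beta,\xi'\ra
  +\sum_{j}\Bigl\la\kappa_{j}\eta+\sum_{i}\omega_{ij}\Delta\beta_{i},\,\beta_{j}'\Bigr\ra .
\end{equation}
Moreover,
\begin{equation}\label{e:omega}
  \la\omega_{ij}\ra=0,\qquad (I-T^{-1})\omega_{ij}=p_{j}\kappa_{i}-p_{i}\kappa_{j}.
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of $L$ gives $T^{n}M_{-n}^{ij}=M_{n}^{ji}$. Combining the terms with indices $n$ and $-n$, we
obtain
\[
  \la\mathcal{K}\beta,p\cdot\beta'\ra
  =\sum_{i,j}\sum_{n>0}\Bigl(\la A_{n}^{ij}\Delta_{n}\beta_{i},\beta_{j}'\ra
  -\la M_{n}^{ji}\Delta_{n}\beta_{i},\Delta_{n}\beta_{j}'\ra\Bigr).
\]
In the first pairing, write $\Delta_{n}=\sum_{s=0}^{n-1}T^{s}\Delta$, apply $T^{-s}$ to the integrand,
and use $T^{-s}\beta_{j}'=\beta_{j}'+\Delta_{-s}\beta_{j}'$. This gives
\[
  \la\mathcal{K}\beta,p\cdot\beta'\ra=\mathfrak{Q}(\beta,\beta')
  +\sum_{i,j}\la\omega_{ij}\Delta\beta_{i},\beta_{j}'\ra .
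\]
Now \eqref{e:parts} follows from \eqref{e:K} and the symmetry of $L$.

Since $T^{-n}A_{n}^{ij}=-A_{-n}^{ij}$ and $A_{0}^{ij}=0$, we have
$(I-T^{-1})\omega_{ij}=\sum_{n\in\Z}A_{n}^{ij}=p_{j}\kappa_{i}-p_{i}\kappa_{j}$. Finally,
$\la\omega_{ij}\ra=\sum_{n\in\Z}n\la M_{n}^{ij}\ra$, which vanishes by Lemma~\ref{l:noether}.
\end{proof}

The next lemma provides an approximate inverse of the Hessian of \eqref{e:Phi}, with bounds that are
uniform in $\mu$.

\begin{lemma}\label{l:inverse}
Let $\mu$ be sufficiently small and $\nu=3\tau+2d$. Let $h\leqslant r-4\sigma<r\leqslant h+1$, and
suppose that
\begin{equation}\label{e:near}
  |u-P|_{r}+\sum_{i}|\partial_{i}(u-P)|_{r}\leqslant\mu^{3/4}.
\end{equation}
If $G\in\cB_{r}$ and $\la G,p_{i}\ra=0$ for all $i$, then there is a real function $\xi$ such that
\[
  |\xi|_{r-3\sigma}\leqslant C\sigma^{-\nu}|G|_{r},\qquad
  |L\xi-G|_{r-4\sigma}\leqslant C\sigma^{-\nu}|\kappa|_{r-\sigma}|G|_{r}.
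\]
\end{lemma}

\begin{proof}
\emph{Step 1: resonant clusters.} Put $p_{i}^{0}=\partial_{i}P$ and $L_{0}=\nabla^{2}\Phi_{0}(P)$. The
functions $p_{i}^{0}$ are linearly independent, since $x_{\be_{s}}\ne0$ for all $s$. The operator $L_{0}$
is a finite sum of powers of $T$ whose coefficients are trigonometric polynomials. For $\rho>0$, let
\[
  \Lambda=\{l\in\Z^{d}:\dist(l\cdot\alpha,\Z)<\rho\}.
\]
We call the sets $l+S$, $l\in\Lambda$, clusters. As $\rho\to0$, the minimal distance between distinct
points of $\Lambda$ tends to infinity. We fix $\rho$, independently of $\mu$, so small that the following
statements hold.
\begin{enumerate}
\item[(i)] The clusters are disjoint from each other and from $\Lambda$, and $L_{0}$ has no matrix
elements between distinct clusters.
\item[(ii)] For $m\in l+S$, the number $\chi(m\cdot\alpha)$ is bounded above and below by positive
constant multiples of $\dist(l\cdot\alpha,\Z)^{2}$.
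\item[(iii)] If $l\in\Lambda$, and $\zeta$ is a complex function with Fourier support in $S$ that is
orthogonal to all $p_{i}^{0}$, then $\la L_{0}(e_{l}\zeta),\overline{e_{l}\zeta}\ra\geqslant c\|\zeta\|^{2}$.
\end{enumerate}
Here (ii) follows from (A1). Statement (iii) follows from (A2), because
$e_{-l}L_{0}e_{l}=L_{0}+O(\rho)$ in the operator norm on $L^{2}$. If $m$ belongs to no cluster, then
$m\cdot\alpha$ is at distance at least $\rho$ from the zeros of $\chi$, and so
$\chi(m\cdot\alpha)\geqslant c$.

From now on we consider only real pairs $X=(\beta,\eta)$ in which $\beta$ has Fourier support in
$\Lambda$ and $\eta$ is orthogonal to $p_{i}^{0}e_{l}$ for all $i$ and all $l\in\Lambda$. Every real
function in $L^{2}$ can be written uniquely as
\[
  \xi^{0}=p^{0}\cdot\beta+\eta
\]
with such a pair, and this decomposition is orthogonal on each cluster. Let $\eta^{\perp}$ be the part of
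$\eta$ with Fourier support outside the clusters. The bounds on $\chi$ give
\begin{equation}\label{e:chi}
  c\bigl(\|\Delta\beta\|^{2}+\|\eta^{\perp}\|^{2}\bigr)\leqslant\la\chi\xi^{0},\xi^{0}\ra
  \leqslant C\bigl(\|\Delta\beta\|^{2}+\|\eta\|^{2}\bigr).
\end{equation}
Define
\[
  \cN(X)^{2}=\mu^{-1}\la\chi\xi^{0},\xi^{0}\ra+\|\eta\|^{2}.
\]
Let $\mathcal{H}$ be the completion, in this norm, of the pairs of trigonometric polynomials with
$\la\beta\ra=0$. By \eqref{e:chi}, it consists of the pairs with $\Delta\beta,\eta\in L^{2}$, where
$\beta$ is a formal Fourier series of zero mean, and
\begin{equation}\label{e:gain}
  \|\Delta\beta\|+\|\eta^{\perp}\|\leqslant C\mu^{1/2}\cN(X).
\end{equation}

\emph{Step 2: coercivity with analytic weights.} Let $\Omega$ be the Fourier multiplier that equals
$e^{2\pi(r-\sigma)|l|}$ on the cluster $l+S$, and $e^{2\pi(r-\sigma)|m|}$ at the points $m$ outside the
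clusters. It preserves real functions and commutes with $T$. The norms $\|\Omega\phi\|$ and
$\|\phi\|_{r-\sigma}$ are uniformly equivalent. Hence, for every function $\phi$, the operator
$\Omega\phi\Omega^{-1}$ and its transpose $\Omega^{-1}\phi\Omega$ have norm at most $C|\phi|_{r}$ on
$L^{2}$. Since $\Omega$ is constant on each cluster, it preserves our class of pairs, and
\begin{equation}\label{e:Omega}
  \Omega(p^{0}\cdot\beta+\eta)=p^{0}\cdot\Omega\beta+\Omega\eta .
\end{equation}

Set $\fB_{\Omega}(X,X')=\fB(\Omega^{-1}X,\Omega X')$. We claim that
\begin{equation}\label{e:Bexp}
  \fB_{\Omega}(X,X')=\mu^{-1}\la\chi\xi^{0},\xi'^{\,0}\ra
  +\la\Omega L_{0}\Omega^{-1}\eta,\eta'\ra+O\bigl(\mu^{1/4}\cN(X)\cN(X')\bigr).
\end{equation}
By \eqref{e:local} and \eqref{e:near},
\[
  \tn{L-\mu^{-1}\chi-L_{0}}_{r}\leqslant C\mu^{3/4},\qquad |p-p^{0}|_{r}\leqslant\mu^{3/4}.
\]
In the first three terms of \eqref{e:B}, replace $L$ by $\mu^{-1}\chi$ and $p$ by $p^{0}$. This changes the
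coefficients $\ell_{n}T^{n}p_{i}$ and $M_{n}^{ij}$ by $O(\mu^{-1/4})$ in the norm
$\sum_{n}(1+n^{2})|\cdot|_{r}$. Since $\|\Delta_{n}\beta\|\leqslant|n|\,\|\Delta\beta\|$, the resulting
change in $\fB_{\Omega}$ is at most
\[
  C\mu^{-1/4}\bigl(\|\Delta\beta\|\,\|\Delta\beta'\|+\|\Delta\beta\|\,\|\eta'\|
  +\|\eta\|\,\|\Delta\beta'\|\bigr)\leqslant C\mu^{1/4}\cN(X)\cN(X'),
\]
where we used \eqref{e:gain}. In the last term of \eqref{e:B}, replace $L$ by $\mu^{-1}\chi+L_{0}$. The
error is $O(\mu^{3/4}\|\eta\|\,\|\eta'\|)$.

Apart from the term with $L_{0}$, what remains is the form \eqref{e:B} for the functional
$(2\mu)^{-1}\la\chi u,u\ra$ at $u=P$. For this functional $\kappa=\mu^{-1}\chi p^{0}=0$, and hence
$\omega=0$ by \eqref{e:omega}. By \eqref{e:parts}, that form equals
$\mu^{-1}\la\chi\xi^{0},\xi'^{\,0}\ra$. By \eqref{e:Omega}, it is unaffected by the weights. This proves
\eqref{e:Bexp}.

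In particular, $\fB_{\Omega}$ is bounded on $\mathcal{H}$. By (i), (iii) and the constancy of $\Omega$ on
clusters,
\[
  \la\Omega L_{0}\Omega^{-1}(\eta-\eta^{\perp}),\eta-\eta^{\perp}\ra
  \geqslant c\|\eta-\eta^{\perp}\|^{2}.
\]
The terms containing $\eta^{\perp}$ are $O(\mu^{1/2}\cN(X)^{2})$ by \eqref{e:gain}. Thus, for small $\mu$,
\begin{equation}\label{e:coercive}
  \fB_{\Omega}(X,X)\geqslant c\,\cN(X)^{2},\qquad X\in\mathcal{H}.
\end{equation}

\emph{Step 3: the correction.} Since $\la Gp_{i}\ra=0$, we can write $Gp_{i}=\Delta_{-1}\phi_{i}$ with
$|\phi_{i}|_{r-\sigma}\leqslant C\sigma^{-\tau}|G|_{r}$, by \eqref{e:cohom}. Hence the linear functional
\[
  X'\longmapsto\la G,p\cdot\Omega\beta'+\Omega\eta'\ra
  =\sum_{i}\la\Omega\phi_{i},\Delta\beta_{i}'\ra+\la\Omega G,\eta'\ra
\]
has norm at most $C\sigma^{-\tau}|G|_{r}$ on $\mathcal{H}$. By \eqref{e:coercive} and the Lax--Milgram
lemma, it equals $\fB_{\Omega}(\widetilde{X},\cdot)$ for some $\widetilde{X}\in\mathcal{H}$ with
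$\cN(\widetilde{X})\leqslant C\sigma^{-\tau}|G|_{r}$. Put $X=(\beta,\eta)=\Omega^{-1}\widetilde{X}$. Then
$\|\Delta\beta\|_{r-\sigma}+\|\eta\|_{r-\sigma}\leqslant C\sigma^{-\tau}|G|_{r}$. By \eqref{e:cauchy} and
\eqref{e:cohom},
\begin{equation}\label{e:Xbound}
  |\beta|_{r-3\sigma}+|\eta|_{r-3\sigma}\leqslant C\sigma^{-2\tau-d}|G|_{r}.
\end{equation}
Thus $\xi=p\cdot\beta+\eta$ satisfies the first estimate of the lemma. By construction,
\begin{equation}\label{e:weak}
  \fB(X,X')=\la G,p\cdot\beta'+\eta'\ra
\end{equation}
for all pairs $X'$ of trigonometric polynomials with $\la\beta'\ra=0$. The restriction on the mean can be
dropped, since both sides vanish when $\beta'$ is constant and $\eta'=0$.

\emph{Step 4: the remainder.} Put
\[
  Z=L\xi-G-\kappa\cdot\beta,\qquad Y_{j}=\kappa_{j}\eta+\sum_{i}\omega_{ij}\Delta\beta_{i}.
\]
These functions belong to $\cB_{r-3\sigma}$. By \eqref{e:parts} and \eqref{e:weak},
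$\la Z,p\cdot\beta'+\eta'\ra=\sum_{j}\la Y_{j},\beta_{j}'\ra$. Taking $\beta'=0$ shows that
$Z=p^{0}\cdot\zeta$ for some $\zeta$ with Fourier support in $\Lambda$. The norms $\|Z\|_{r-3\sigma}$ and
$\|\zeta\|_{r-3\sigma}$ are equivalent. Taking $\eta'=0$ gives $\Pi(p_{j}Z)=\Pi Y_{j}$, where $\Pi$ is the
projection onto the modes in $\Lambda$. Since the clusters are disjoint,
$\Pi(p_{j}^{0}Z)=\sum_{i}\la p_{j}^{0},p_{i}^{0}\ra\zeta_{i}$. The Gram matrix in this formula is
invertible, and $|p-p^{0}|_{r}\leqslant\mu^{3/4}$. For small $\mu$ we conclude that
\[
  \|Z\|_{r-3\sigma}\leqslant C\sum_{j}|Y_{j}|_{r-3\sigma}.
\]
By \eqref{e:omega} and \eqref{e:cohom},
$|\omega_{ij}|_{r-2\sigma}\leqslant C\sigma^{-\tau}|\kappa|_{r-\sigma}$. Together with \eqref{e:Xbound}
and \eqref{e:cauchy}, this gives
\[
  |Z|_{r-4\sigma}+|\kappa\cdot\beta|_{r-4\sigma}
  \leqslant C\sigma^{-3\tau-2d}|\kappa|_{r-\sigma}|G|_{r}.
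\]
The second estimate of the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kam}]
By (A2), the trigonometric polynomial $\nabla\Phi_{0}(P)$ has no Fourier modes in $S$. By (A1), we can
apply $\chi^{-1}$ to it. Put $u_{0}=P-\mu\chi^{-1}\nabla\Phi_{0}(P)$. Then
\[
  \nabla\Phi(u_{0})=\nabla\Phi_{0}(u_{0})-\nabla\Phi_{0}(P)+\nabla\Psi(u_{0}),
\]
and therefore $|\nabla\Phi(u_{0})|_{h+1}\leqslant C\mu$.

Let $r_{j}=h+2^{-j}$ and $\sigma_{j}=2^{-j-3}$, so that $r_{j+1}=r_{j}-4\sigma_{j}$. Suppose that $u_{j}$
satisfies \eqref{e:near} with $r=r_{j}$, and put $\epsilon_{j}=|\nabla\Phi(u_{j})|_{r_{j}}$. By
Lemma~\ref{l:noether}, the function $G=-\nabla\Phi(u_{j})$ is orthogonal to every $\partial_{i}u_{j}$, and
$|\kappa|_{r_{j}-\sigma_{j}}\leqslant C\sigma_{j}^{-1}\epsilon_{j}$. Let $\xi_{j}$ be given by
Lemma~\ref{l:inverse}, and set $u_{j+1}=u_{j}+\xi_{j}$. For a sufficiently large constant $A\geqslant1$,
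independent of $j$ and $\mu$,
\begin{equation}\label{e:step}
  |\xi_{j}|_{r_{j+1}}+\sum_{i}|\partial_{i}\xi_{j}|_{r_{j+1}}\leqslant A^{j+1}\epsilon_{j}.
\end{equation}
The term $\mu^{-1}\chi u$ of $\nabla\Phi(u)$ is linear. Thus, as long as $|u_{j+1}|_{r_{j+1}}\leqslant R$,
estimate \eqref{e:local} gives
\[
  \bigl|\nabla\Phi(u_{j+1})-\nabla\Phi(u_{j})-\nabla^{2}\Phi(u_{j})\xi_{j}\bigr|_{r_{j+1}}
  \leqslant C|\xi_{j}|_{r_{j+1}}^{2}
\]
uniformly in $\mu$. Using both estimates of Lemma~\ref{l:inverse} and increasing $A$, we obtain
$\epsilon_{j+1}\leqslant A^{2j+2}\epsilon_{j}^{2}$.

The numbers $b_{j}=A^{2j+4}\epsilon_{j}$ satisfy $b_{j+1}\leqslant b_{j}^{2}$. For small $\mu$ we have
$b_{0}\leqslant C\mu\leqslant1/2$, and so $b_{j}\leqslant2^{-j}b_{0}$. The right sides of \eqref{e:step}
then add up to at most $C\mu$. Since $C\mu$ is much smaller than $\mu^{3/4}$, condition \eqref{e:near} and
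the bound $|u_{j+1}|_{r_{j+1}}\leqslant R$ hold at every step, by induction. The sequence $u_{j}$
converges in $\cB_{h}$ to a function $u$ with $|u-P|_{h}\leqslant C\mu$ and $\nabla\Phi(u)=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:toda}}

By Proposition~\ref{p:dense}, it is enough to prove the theorem for admissible $P$. We fix such a
polynomial and keep the notation of Sections~3 and~4. Let $\eps$ be small and $0<t\leqslant\eps^{6}$. All
constants below are independent of $\eps$ and $t$.

\subsection{Construction of the orbit}

Set $\mu=\eps^{2}$, and consider the flow \eqref{e:toda} with
\[
  F=F_{\chi}+\mu F_{\chi_{1}}.
\]
By Proposition~\ref{p:toda}(2), \eqref{e:parity} and Lemma~\ref{l:quartic},
\[
  \frac{\mathcal{S}_{t}(\eps u)}{t\eps^{4}}
  =\mathrm{const}+\frac{1}{2\mu}\la\chi u,u\ra+\Phi_{0}(u)+\Psi(u).
\]
Here $\Psi$ is the sum of three local functionals: the terms of degree at least six in
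$\eps^{-4}\tr F_{\chi}(H_{\eps u})$, the terms of degree at least four in
$\eps^{-2}\tr F_{\chi_{1}}(H_{\eps u})$, and $t\eps^{-4}\Psi_{t}(\eps u)$. Hence
$[\Psi]_{R}\leqslant C_{0}\mu$ for some constant $C_{0}$.

Let $u$ be the critical point from Proposition~\ref{p:kam}, and put $v=\eps u$. Then
\begin{equation}\label{e:v}
  \nabla\mathcal{S}_{t}(v)=0,\qquad |v-\eps P|_{h}\leqslant C\eps^{3}.
\end{equation}
By Proposition~\ref{p:toda}(3), the flow carries $H_{v}$ to $H_{w}$ in time $t$, where
$w=b(t)\in\cB_{h}$.

\subsection{Comparison of the endpoints}

\begin{lemma}\label{l:move}
For small $\eps$,
\[
  |w-v|_{h}\leqslant Ct\eps^{2},\qquad
  |\widehat{w}(2n_{*})-\widehat{v}(2n_{*})|\geqslant ct\eps^{2}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p:toda}(2),
\[
  w-v=t\,(I-T^{-1})\bigl(F'(H_{v})_{1}\bigr)+O(t^{2})\quad\text{in }\cB_{h}.
\]
By \eqref{e:parity}, $F'(H_{v})_{1}$ is an even polynomial in translates of $v$. Its constant term is
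annihilated by $I-T^{-1}$. This proves the first estimate.

Write $f=F_{\chi}'$ and $n=n_{*}$. Since $n$ is the greatest element of $S$, the only way to write $2n$
as a sum of two elements of $S$ is $n+n$. By \eqref{e:dd} and \eqref{e:v}, the Fourier coefficient of
$F'(H_{v})_{1}$ at $2n$ is
\[
  \frac{\eps^{2}x_{n}^{2}}{2\pi}\int_{0}^{2\pi}f[z_{0},z_{n},z_{2n}]\,e^{-ik}\,\dd k+O(\eps^{4}).
\]
Shift $k$ by $2\pi n\cdot\alpha$. Since $f[z_{-n},z_{0},z_{n}]$ is even in $k$, the integral has the same
modulus as $\int_{0}^{2\pi}f[z_{-n},z_{0},z_{n}]\cos k\,\dd k$. We have
$z_{n}+z_{-n}-2z_{0}=-2s_{n}^{2}\cos k$, and the recursion for divided differences gives
\[
  (z_{n}+z_{-n}-2z_{0})\,f[z_{-n},z_{0},z_{n}]=2f[z_{-n},z_{n}]-f[z_{-n},z_{0}]-f[z_{0},z_{n}].
\]
By \eqref{e:symbol}, the mean of the right side is
$2\chi(2n\cdot\alpha)-2\chi(n\cdot\alpha)=2\chi(2n\cdot\alpha)$. Therefore
\[
  |\widehat{w}(2n)-\widehat{v}(2n)|
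  =t\eps^{2}\,|s_{2n}|\,|y_{n}|^{2}\,\chi(2n\cdot\alpha)+O(t\eps^{4}).
\]
The leading coefficient is positive by (A1), since $2n\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:toda}]
The estimates follow from \eqref{e:v} and Lemma~\ref{l:move}. Suppose that
$w(\theta)=c\pm v(\pm\theta+\varphi)$, and consider the quantity
\[
  \mathcal{J}(u)=\widehat{u}(\be_{1})^{2}\,\overline{\widehat{u}(2\be_{1})}.
\]
It is invariant under translations and under the addition of constants. Reflection replaces it by its
complex conjugate, and $\mathcal{J}(-u)=-\mathcal{J}(u)$. Both $\mathcal{J}(v)$ and $\mathcal{J}(w)$ equal
$\eps^{3}(\mathcal{J}(P)+O(\eps^{2}))$. By (A3), the number $\mathcal{J}(P)$ differs from
$-\mathcal{J}(P)$ and from $\pm\overline{\mathcal{J}(P)}$. For small $\eps$, both signs must therefore be
positive, and
\[
  \widehat{w}(m)-\widehat{v}(m)=(e^{2\pi i m\cdot\varphi}-1)\,\widehat{v}(m),\qquad m\ne0 .
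\]
Take $m=\be_{s}$. Since $|\widehat{v}(\be_{s})|$ is bounded below by a positive multiple of $\eps$, the
first estimate of Lemma~\ref{l:move} gives $\dist(\varphi_{s},\Z)\leqslant Ct\eps$ for every $s$. Now take
$m=2n_{*}$. By \eqref{e:v}, $|\widehat{v}(2n_{*})|\leqslant C\eps^{3}$, and hence
\[
  |\widehat{w}(2n_{*})-\widehat{v}(2n_{*})|\leqslant Ct\eps^{4}.
\]
For small $\eps$, this contradicts the second estimate of Lemma~\ref{l:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $P$ as in Theorem~\ref{t:toda} with $|V-\la V\ra-P|_{h}<\delta/2$, and apply that theorem with
$t=\eps^{6}$. Add the constant $\eps\la V\ra$ to both potentials, and denote the results again by $v$ and
$w$. For small $\eps$, both lie within $\delta\eps$ of $\eps V$, and assertion (2) holds. By
Proposition~\ref{p:toda}(1), $H_{w}=UH_{v}U^{*}$ for a unitary element $U$. Hence
$H_{w,\theta}=U_{\theta}H_{v,\theta}U_{\theta}^{*}$ for every $\theta$. Taking traces of powers shows that
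the compactly supported measures $\dd N_{v}$ and $\dd N_{w}$ have the same moments. Thus $N_{v}=N_{w}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ10} A.~Avila and S.~Jitomirskaya, \emph{Almost localization and almost reducibility},
J. Eur. Math. Soc. \textbf{12} (2010), 93--131.

\bibitem{CFK26} J.~Cobb, M.~Faust and A.~Kretschmer, \emph{Inverse eigenvalue problems, Floquet
isospectrality and the Hilbert--Chow morphism}, arXiv:2601.09604.

\bibitem{Cr83} W.~Craig, \emph{Pure point spectrum for discrete almost periodic Schr\"odinger
operators}, Comm. Math. Phys. \textbf{88} (1983), 113--131.

\bibitem{DF22} D.~Damanik and J.~Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators.
I. General Theory}, Grad. Stud. Math. \textbf{221}, Amer. Math. Soc., 2022.

\bibitem{DG14} D.~Damanik and M.~Goldstein, \emph{On the inverse spectral problem for the
quasi-periodic Schr\"odinger equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119} (2014),
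217--401.

\bibitem{DGL17} D.~Damanik, M.~Goldstein and M.~Lukic, \emph{The isospectral torus of quasi-periodic
Schr\"odinger operators via periodic approximations}, Invent. Math. \textbf{207} (2017), 895--980.

\bibitem{Fl74} H.~Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B
\textbf{9} (1974), 1924--1925.

\bibitem{Fr77} S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17}
(1977), 15--51.

\bibitem{Kac66} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73}
(1966), no.~4, part~II, 1--23.

\bibitem{Ka89} T.~Kappeler, \emph{Isospectral potentials on a discrete lattice. III}, Trans. Amer.
Math. Soc. \textbf{314} (1989), 815--824.

\bibitem{LM01} M.~Levi and J.~Moser, \emph{A Lagrangian proof of the invariant curve theorem for twist
mappings}, Proc. Sympos. Pure Math. \textbf{69}, Amer. Math. Soc., 2001, 733--746.

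\bibitem{Ll08} R.~de la Llave, \emph{KAM theory for equilibrium states in 1-D statistical mechanics
models}, Ann. Henri Poincar\'e \textbf{9} (2008), 835--880.

\bibitem{vM76} P.~van Moerbeke, \emph{The spectrum of Jacobi matrices}, Invent. Math. \textbf{37}
(1976), 45--81.

\bibitem{Mo67} J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann.
\textbf{169} (1967), 136--176.

\bibitem{Po83} J.~P\"oschel, \emph{Examples of discrete Schr\"odinger operators with pure point
spectrum}, Comm. Math. Phys. \textbf{88} (1983), 447--463.

\bibitem{Sab26} N.~Saburova, \emph{On isospectral potentials on periodic discrete graphs},
arXiv:2611.06820.

\bibitem{SZ89} D.~Salamon and E.~Zehnder, \emph{KAM theory in configuration space}, Comment. Math.
Helv. \textbf{64} (1989), 84--132.

\bibitem{Sa82} P.~Sarnak, \emph{Spectral behavior of quasi periodic potentials}, Comm. Math. Phys.
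\textbf{84} (1982), 377--401.

\bibitem{SY97} M.~Sodin and P.~Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous
spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions},
J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{Te00} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices},
Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., 2000.

\bibitem{Va18} T.~VandenBoom, \emph{Reflectionless discrete Schr\"odinger operators are spectrally
atypical}, Comm. Math. Phys. \textbf{359} (2018), 499--514.

\bibitem{WYZ24} X.~Wang, J.~You and Q.~Zhou, \emph{Isospectrum of non-self-adjoint almost-periodic
Schr\"odinger operators}, J. Spectr. Theory \textbf{14} (2024), 355--396.

\end{thebibliography}

\end{document}
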